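\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\Lip}{{\rm Lip}}

\begin{document}

\title{State space dimensionality in hidden variable theories
without the short memory hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Montina's no-shrinking theorem requires $2N-2$ continuous hidden variables
for an $N$-level system, provided that their dynamics is Markovian, regular
and invertible. We determine how many variables are needed when nothing is
assumed about the dynamics or about the form of the preparation
distributions. On a compact state space with twice continuously
differentiable measurement responses, the minimum is exactly $2N-3$.
The same minimum holds without compactness or continuity if the zero set of
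the responses is semialgebraic or, more generally, o-minimal. It is attained
for every $N$ by an explicit model of all generalized measurements. For
responses of H\"older order $\alpha\le2$ on a compact space, the minimum is
$\lfloor\alpha(N-2)\rfloor+1$. We also show that a uniformly Lipschitz Markov
dynamics on a compact space restores the bound $2N-2$, without invertibility
and for any error smaller than $1/2$.
\end{abstract}
\maketitle

\section{Introduction}

A pure state of an $N$-level system has $2N-2$ real parameters, and $N$ is
exponential in the number of subsystems. A single run of an experiment
reveals very little about these parameters. One may therefore hope that a
single run can be described by far fewer variables, the quantum state being
encoded only in their probability distribution. A value of these variables
is called an {\it ontic state}, and a description with fewer than $2N-2$
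continuous variables is said to achieve {\it ontological shrinking}.

Hardy showed that there must be infinitely many ontic states~\cite{hardy}.
Montina excluded shrinking for Markov theories whose transition probabilities
are regular and whose processes are invertible~\cite{monti08,source}. He also
found a non-Markovian qubit model with one continuous
variable~\cite{letter,source}, and asked what happens for general $N$ once
the Markov hypothesis is dropped. Reference~\cite{letter} gives a partial
answer: at least $2N-3$ variables are needed if every preparation is a
{\it finite} mixture of delta distributions with regular weights and
positions. It leaves open whether $2N-3$ can be reached for $N>2$, and
whether more general preparations allow an exponential reduction.

Two recent results on communication cost bear on this question. De Gois,
Santos and Vieira proved that a finite message alphabet, supplemented by
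shared randomness, can simulate an $N$-level system exactly only for
$N\le3$~\cite{gois}. Castellano, Sekatski and Brunner extended the
impossibility to alphabets of finite mean size, and gave a protocol with
finite mean message length for every $N$~\cite{castellano}. These lower
bounds concern discrete messages and do not count continuous variables. The
protocol of Ref.~\cite{castellano} can be read as a model with countably many
ontic states. Thus any bound on the dimension needs some condition that ties
the measurements to the geometry of the state space.

In this article we answer Montina's question under either of two such
conditions. The first is that the variables are bounded and the measurement
responses have a given order of smoothness $\alpha$. Bounded variables and
smooth responses are also the setting in which Ref.~\cite{source} converts
dimension into resource cost. We prove that the smallest dimension is
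\be\label{main}
M_{\min}=\big\lfloor \min(\alpha,2)\,(N-2)\big\rfloor+1 .
\ee
This equals $2N-3$ for $C^2$, smooth or analytic responses, and $N-1$ for
Lipschitz or $C^1$ responses. The second condition is that the set where the
responses vanish has a finite description, for example by polynomial
inequalities. It allows unbounded variables and deterministic outcomes, and
it again gives exactly $2N-3$. In both cases the preparation distributions
are arbitrary. For smooth or finitely described models, therefore, giving up
every dynamical hypothesis saves one variable and no more.

Section~\ref{frame} fixes the framework and the two conditions.
Section~\ref{model} constructs the model with $2N-3$ variables.
Section~\ref{theorem} proves the lower bounds and then shows how a stable
Markov dynamics accounts for the last variable. The models that attain
Eq.~(\ref{main}) for $\alpha<2$ are derived in the Appendix.

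\section{General framework}
\label{frame}

Let $N\ge2$, and let $\cP$ be the manifold of pure states. Its real
dimension is $n\equiv2N-2$, and $d\phi$ denotes its uniform probability
measure. An ontic state $x$ consists of $M$ real variables and an index with
finitely many values. It ranges over a Borel set $\Lambda$. A {\it model}
assigns a probability measure $\mu_\psi$ on $\Lambda$ to each state $\psi$,
and a {\it response} $\xi_\phi:\Lambda\to[0,1]$ to each event
$|\phi\rangle\langle\phi|$, so that
\be\label{born}
\int\xi_\phi\,d\mu_\psi=|\langle\phi|\psi\rangle|^2
\qquad\text{for all }\phi,\psi\in\cP .
\ee
If preparations or measurements are contextual, we select one context for
each $\psi$ and each $\phi$. As usual, $\mu_\psi(A)$ is taken to be Borel in
$\psi$ for every Borel set $A$, and $\xi_\phi(x)$ to be Borel in $(\phi,x)$.

Equation~(\ref{born}) is all that the lower bounds use. Our constructions do
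more. We call a model {\it complete} if every positive operator valued
measure (POVM) $\{E_k\}$ with finitely many outcomes has responses
$\xi_k\ge0$ with $\sum_k\xi_k=1$ and
$\int\xi_k\,d\mu_\psi=\langle\psi|E_k|\psi\rangle$.

Write $\alpha>0$ as $\alpha=k+\beta$, with $k$ an integer and $0<\beta\le1$.
A function on a cube is in $\Lip(\alpha)$ if it is $C^k$ and its derivatives
of order $k$ are H\"older continuous with exponent $\beta$. In particular,
$\Lip(1)$ is the Lipschitz class and $C^2\subset\Lip(2)$. The two alternative
conditions are the following.

{\bf Property 1} (smoothness of order $\alpha$): $\Lambda$ is a finite
disjoint union of cubes $[0,1]^M$, and each $\xi_\phi$ is in $\Lip(\alpha)$
on each cube.

Neither continuity in $\phi$ nor a bound uniform in $\phi$ is required.
Compact smooth manifolds are included: cover the manifold by finitely many
coordinate cubes and assign each point to the first cube containing it.

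{\bf Property 2} (tameness): $\Lambda$ and the set
$\{(\phi,x):\xi_\phi(x)=0\}$ are definable in an o-minimal expansion of the
real field.

Here $\cP$ is viewed as the set of rank-one projectors. The reader may take
``definable'' to mean semialgebraic. The general notion also admits
descriptions involving the exponential and analytic functions restricted to
compact boxes~\cite{dries,miller}. Property~2 holds for the Kochen-Specker
model~\cite{kochen}, whose responses are discontinuous, for the
Beltrametti-Bugajski model~\cite{bb}, and for Montina's qubit model.

\section{Economical model of measurements for any $N$}
\label{model}

We first work near one state and then cover $\cP$ by patches, as was done
for the qubit in Ref.~\cite{letter}. Fix an orthonormal basis
$e_0,\dots,e_{N-1}$ and introduce the unnormalized vectors
\be\label{chart}
|z\rangle=|e_0\rangle+\sum_{j=1}^{N-1}z_j|e_j\rangle,
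\qquad z\in\mathbb C^{N-1}=\mathbb R^n .
\ee
Let $D=[-\rho,\rho]^n$, with $0<\rho\le n^{-1/2}$. The next lemma allows us
to treat each event separately, without regard to normalization.

{\bf Lemma 1}: Let $\sigma_z$, $z\in D$, be probability measures on a space
$\Lambda_0$, and let $g_\phi\ge0$ be functions on $\Lambda_0$ such that
\be\label{local}
\int g_\phi\,d\sigma_z=|\langle\phi|z\rangle|^2,\qquad
\sup g_\phi-\inf g_\phi\le\epsilon\equiv\frac1{7N}.
\ee
Then there is a complete model on finitely many copies of $\Lambda_0$. Each
response is a finite linear combination of the $g_\phi$ divided by
$W\equiv\sum_jg_{e_j}\ge6/7$.

Proof: Put $p_\phi=|\langle\phi|e_0\rangle|^2$. Equation~(\ref{local}) at
$z=0$ gives $|g_\phi-p_\phi|\le\epsilon$, and hence $|W-1|\le N\epsilon$. For
the state $\psi\propto|z\rangle$ we take the probability measure
$d\mu_\psi=W\,d\sigma_z/\langle z|z\rangle$.

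Every POVM is a coarse graining of one with effects
$w_k|\phi_k\rangle\langle\phi_k|$, $w_k>0$. Writing $p_k=p_{\phi_k}$, we have
$\sum_kw_k=N$ and $\sum_kw_kp_k=1$. The function
$\Delta=\sum_kw_kg_{\phi_k}-W$ therefore satisfies
$$
|\Delta|\le2N\epsilon,\qquad \int\Delta\,d\sigma_z=0 .
$$
Call the outcome $k$ {\it bright} if $p_k\ge1/(2N)$. The sum $Z$ of $w_kp_k$
over the bright outcomes is at least $1/2$. Set $q_k=w_kp_k/Z$ for these
outcomes and $q_k=0$ for the others, and define
\be\label{resp}
\xi_k=\frac{w_kg_{\phi_k}-q_k\Delta}{W}.
\ee
These functions sum to one and have the correct averages. If $k$ is not
bright, $\xi_k$ is clearly non-negative. If it is bright, the numerator is at
least
$$
w_k(p_k-\epsilon-4N\epsilon p_k)\ge w_kp_k(1-6N\epsilon)>0 .
$$
Finally, finitely many unitary images of the patch $D$ cover $\cP$. We use
one copy of $\Lambda_0$ for each image, with states and measurements rotated
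accordingly, and prepare $\psi$ in the first patch that contains it.
$\square$

To construct $\sigma_z$ and $g_\phi$, write $z_{N-1}=s+it$ and collect the
other $2N-4$ real coordinates of $z$ in a vector $y$. Fix the phase of
$|\phi\rangle$ by making its last non-zero component positive. Then
$\langle\phi|e_{N-1}\rangle$ is real, so that
\be\label{split}
\langle\phi|z\rangle=R_\phi(y,s)+iI_\phi(y,t),
\ee
where $R_\phi$ and $I_\phi$ are real affine functions. Each of them depends
on only $2N-3$ coordinates.

Let $\Lambda_0$ consist of two cubes $[-\rho,\rho]^{2N-3}$, labelled $0$ and
$1$. The measure $\sigma_z$ gives weight $1/2$ to each of the points
$(y,s;0)$ and $(y,t;1)$. Denote by $m_R$ and $m_I$ the minima of $R_\phi^2$
and $I_\phi^2$ on $D$, and set
\be\label{gsmooth}
\begin{split}
g_\phi(y,s;0)&=2R_\phi(y,s)^2-m_R+m_I,\\
g_\phi(y,t;1)&=2I_\phi(y,t)^2-m_I+m_R .
\end{split}
\ee
The average of $g_\phi$ is $R_\phi^2+I_\phi^2=|\langle\phi|z\rangle|^2$. On
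both cubes its minimum is $m_R+m_I\ge0$. Since $R_\phi$ and $I_\phi$ are
bounded by $2$ and have gradients of norm at most $1$, the oscillation of
$g_\phi$ is at most $16\rho\sqrt n$. Lemma~1 thus applies for small $\rho$.

We obtain a complete model with $M=2N-3$. Its responses are ratios of
quadratic polynomials with positive denominator, so Property~1 holds for
every $\alpha$. The response~(\ref{resp}) vanishes exactly where $g_{\phi_k}$
does, since both are strictly positive for a bright outcome. This is a
semialgebraic condition on $(\phi_k,x)$, so Property~2 holds as well.

\section{Ontological shrinking without dynamics}
\label{theorem}

Both lower bounds come from pairs of nearly orthogonal states.
Subsections~\ref{average} and~\ref{cells} prepare the proof for smooth
responses, and subsection~\ref{setS} prepares the proof for tame ones. The
theorem is proved in subsection~\ref{noshrink}, and dynamics is discussed in
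subsection~\ref{markov}.

\subsection{Averages at fixed overlap}
\label{average}

For a bounded real Borel function $f$ on $\cP$, let $A_tf(\phi)$ be the
uniform average of $f(\psi)$ over the states with
$|\langle\phi|\psi\rangle|^2=t$. De Gois, Santos and Vieira used the
smoothing effect of $A_0$ to show, for $N=4$, that the averaged probability
in a finite-message protocol has zero slope at $t=0$~\cite{gois}. We need a
quantitative form of their idea, valid for every $N\ge3$.

{\bf Lemma 2}: For $N\ge3$ there is a constant $C_N$ such that, for all $f$
and $0<t\le1/2$,
\be\label{smoothing}
\int_{\{A_0f=0\}}(A_tf)^2\,d\phi\le C_N\,t^{N-2}\int f^2\,d\phi .
\ee

Proof: Normalize the Laplacian $\nabla^2$ on $\cP$ so that its eigenvalues
are $-l(l+N-1)$, $l=0,1,\dots$. The operator $A_t$ is a contraction of
$L^2(\cP)$. On the $l$th eigenspace it acts as multiplication by the zonal
spherical function~\cite{helgason},
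\be\label{zonal}
\lambda_l(t)=\frac{P_l^{(N-2,0)}(2t-1)}{P_l^{(N-2,0)}(1)}
=(-1)^l\binom{l+N-2}{l}^{-1}P_l^{(0,N-2)}(1-2t).
\ee
The Jacobi polynomials satisfy
$\frac{d}{du}P_l^{(a,b)}=\frac12(l+a+b+1)P_{l-1}^{(a+1,b+1)}$. For fixed
$a,b\ge0$ they are $O(l^a)$ uniformly on $0\le u\le1$ [Ref.~\cite{szego},
Eq.~(4.21.7) and Theorem~7.32.2]. Hence, for each fixed $i\ge0$,
\be\label{deriv}
|\lambda_l^{(i)}(t)|\le C(1+l)^{2i-(N-2)},\qquad 0\le t\le1/2,
\ee
with $C$ depending only on $N$ and $i$. The case $i=0$ shows that $A_0f$
belongs to the Sobolev space $H^{N-2}(\cP)$.

Next, $\lambda_l(t)=\lambda_l(0)\,{}_2F_1(-l,l+N-1;1;t)$, so the coefficient
of $t^i$ in $\lambda_l(t)$ is
$$
\frac{\lambda_l(0)}{(i!)^2}\prod_{r=0}^{i-1}\big[r(r+N-1)-l(l+N-1)\big].
$$
This is the eigenvalue of ${\cal L}_iA_0$, where
${\cal L}_i=(i!)^{-2}\prod_{r<i}[\nabla^2+r(r+N-1)]$ is a differential
operator of order $2i$. Put $\nu=(N-2)/2$ and $m=\lceil\nu\rceil$, and define
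the remainder ${\cal R}_t$ by
\be\label{taylor}
A_tf=\sum_{i<m}t^i{\cal L}_iA_0f+{\cal R}_tf .
\ee

We bound the eigenvalues of ${\cal R}_t$ in terms of $\tau=(1+l)^2t$. If
$\tau\le1$, Taylor's theorem and Eq.~(\ref{deriv}) give the bound
$Ct^\nu\tau^{m-\nu}$. If $\tau>1$, estimating $\lambda_l(t)$ and each Taylor
term separately gives $Ct^\nu\sum_{i<m}\tau^{i-\nu}$. Since $m\ge\nu$ and
$i<\nu$ for $i<m$, both bounds are $O(t^\nu)$ uniformly in $l$. Thus
$\|{\cal R}_tf\|_2^2\le C_Nt^{N-2}\|f\|_2^2$.

The weak gradient of an $H^1$ function vanishes almost everywhere on the zero
set of that function (Ref.~\cite{gt}, Lemma~7.7). By iteration, all
derivatives of $A_0f$ up to order $N-2$ vanish almost everywhere on
$\{A_0f=0\}$. Since $2i<N-2$ in Eq.~(\ref{taylor}), only the remainder
survives on this set. $\square$

\subsection{Cells adapted to a response}
\label{cells}

We now cover $\Lambda$ by cells whose size is adapted to the value of the
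response. This is a standard device for non-negative functions; see, for
example, Ref.~\cite{fp}. For $M=0$, cells are points and volume means
cardinality.

{\bf Lemma 3}: Assume Property~1 with $\alpha\le2$. There are a Borel set
$G\subset\cP$ of measure $|G|>0$ and finite Borel partitions $\cQ_k$ of
$\Lambda$, $k=0,1,\dots$, with the following property. Let $\cQ_k(\phi)$ be
the collection of cells of $\cQ_k$ throughout which
\be\label{comparable}
2^{-k-3}\le\xi_\phi\le2^{-k+2}.
\ee
For $\phi\in G$ these cells cover $\{x:2^{-k-1}<\xi_\phi(x)\le2^{-k}\}$, and
\be\label{summable}
\sum_k2^{-kM/\alpha}\int_G\#\cQ_k(\phi)\,d\phi<\infty .
\ee

Proof: We first arrange that, for $x,x'$ in the same cube,
\be\label{slow}
\xi_\phi(x')\le2\xi_\phi(x)+L_\phi|x-x'|^\alpha
\ee
with $L_\phi$ finite. For $\alpha\le1$ this is immediate. For
$1<\alpha\le2$, reparametrize each cube by $x_i=\sin^2(\pi\theta_i/2)$. The
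response becomes the restriction of a non-negative periodic function
$F(\theta)$ of class $\Lip(\alpha)$ on all of $\mathbb R^M$. It satisfies
$F(\theta+h)+F(\theta-h)-2F(\theta)\le L_\phi|h|^\alpha$. Dropping the term
$F(\theta-h)\ge0$ gives Eq.~(\ref{slow}) in the new coordinates, which we use
from now on.

The least admissible $L_\phi$ is Borel in $\phi$, because Eq.~(\ref{slow})
need only be tested at rational points. Choose $L\ge1$ such that
$G=\{\phi:L_\phi\le L\}$ has positive measure. Let $\cQ_k$ be the coarsest
regular cubic grid whose cells satisfy $L({\rm diam})^\alpha\le2^{-k-2}$.
Their volume is at least $c\,2^{-kM/\alpha}$, with $c>0$ independent of $k$.

Let $\phi\in G$. If a cell contains a point with
$2^{-k-1}<\xi_\phi\le2^{-k}$, then Eq.~(\ref{slow}), used in both directions,
gives Eq.~(\ref{comparable}) on the whole cell. On the other hand, a given
point satisfies Eq.~(\ref{comparable}) for at most six values of $k$.
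Therefore
$$
c\sum_k2^{-kM/\alpha}\,\#\cQ_k(\phi)\le6\,{\rm vol}(\Lambda),
$$
and we integrate over $G$. $\square$

\subsection{The set $\cS(x)$ and its separation property}
\label{setS}

References~\cite{monti08,source} study the set of quantum states compatible
with a given ontic state. We use a variant that is determined by the
responses alone.

{\bf Definition 1}: Let $B(x)$ be the interior of $\{\phi:\xi_\phi(x)>0\}$.
The set $\cS(x)$ consists of the states that are orthogonal to no element of
$B(x)$.

Since $B(x)$ is open, $\cS(x)$ is closed. Under Property~2 the family
$\cS(x)$ is definable, however irregular the measures $\mu_\psi$ may be. We
write $\phi^\perp$ for the projective hyperplane of states orthogonal to
$\phi$.

{\bf Lemma 4}: Assume Property~2 and fix $\psi$. For almost every $\phi$
there is an $x$ such that $\psi\in\cS(x)$ and
$\cS(x)\cap\phi^\perp=\emptyset$.

Proof: Average Eq.~(\ref{born}) over $\phi\in\psi^\perp$. By Fubini's
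theorem, for $\mu_\psi$-almost every $x$ the set $B(x)\cap\psi^\perp$ is null
in $\psi^\perp$. It is also relatively open, and so it is empty. Thus
$\psi\in\cS(x)$ almost surely.

A definable subset of $\cP$ differs from its interior by a set of lower
dimension, which is null. By Fubini's theorem again, for almost every $\phi$
the inequality $\xi_\phi(x)>0$ implies $\phi\in B(x)$ for $\mu_\psi$-almost
every $x$. If also $\langle\phi|\psi\rangle\ne0$, this inequality holds with
positive probability. Some $x$ therefore satisfies both $\psi\in\cS(x)$ and
$\phi\in B(x)$, and the latter implies $\cS(x)\cap\phi^\perp=\emptyset$.
$\square$

\subsection{No-shrinking theorem}
\label{noshrink}

{\bf Theorem 1}: Let $N\ge2$.
\begin{enumerate}
\item[(a)] Every model with Property~1 has
$M\ge\lfloor\min(\alpha,2)(N-2)\rfloor+1$.
\item[(b)] Every model with Property~2 has $M\ge2N-3$.
\end{enumerate}
Both bounds are attained by complete models, for all $N$ and $\alpha$.

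The models are those of Sec.~\ref{model} and of the Appendix. It remains to
prove the inequalities.

Proof of (a) by contradiction: For $N=2$ the claim is that $\Lambda$ cannot
be finite, which is Hardy's theorem~\cite{hardy}. Indeed, two distinct states
would otherwise have the same support, and hence the same events of
probability zero.

Let $N\ge3$. We may take $\alpha\le2$, since $\Lip(\alpha)\subset\Lip(2)$ for
larger $\alpha$. Suppose that $M\le\alpha(N-2)$. In the notation of Lemma~3,
put $G_Q=\{\phi\in G:Q\in\cQ_k(\phi)\}$ for $Q\in\cQ_k$, each cell being
understood to carry its level $k$. Equation~(\ref{summable}) gives
\be\label{ak}
a_k\equiv2^{-k(N-2)}\sum_{Q\in\cQ_k}|G_Q|,\qquad\sum_ka_k<\infty .
\ee

Take an integer $j\ge1$ and put $t=2^{-j}$. If $\phi\in G$ and
$|\langle\phi|\psi\rangle|^2=t$, the ontic states with $\xi_\phi\le t/2$
contribute at most $t/2$ to Eq.~(\ref{born}). The covering property in
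Lemma~3 then gives
\be\label{cover}
\frac t2\le\sum_{k=0}^j2^{-k}\sum_{Q\in\cQ_k(\phi)}\mu_\psi(Q).
\ee
Equations~(\ref{born}) and~(\ref{comparable}) also give, for every state
$\psi$,
\be\label{cap}
\mu_\psi(Q)\le2^{k+3}|\langle\phi|\psi\rangle|^2
\qquad\text{if }\phi\in G_Q .
\ee
For $Q\in\cQ_k$ and $j\ge k$, define the truncated function
$$
f_{Q,j}(\psi)=
\begin{cases}
\mu_\psi(Q)&\text{if }\mu_\psi(Q)\le2^{k+3-j},\\
0&\text{otherwise.}
\end{cases}
$$
It does not depend on $\phi$. For $\phi\in G_Q$, Eq.~(\ref{cap}) shows that
$f_{Q,j}(\psi)=\mu_\psi(Q)$ whenever the overlap of $\psi$ and $\phi$ is $t$,
and that $A_0f_{Q,j}(\phi)=0$.

The truncation makes these functions summable over scales. Set
$$
b_{kj}=2^{j-k}\sum_{Q\in\cQ_k}\|f_{Q,j}\|_2^2 .
$$
For any $p>0$, the sum of $2^{j-k}p^2$ over the $j\ge k$ with
$2^{j-k}\le8/p$ is at most $16p$. Taking $p=\mu_\psi(Q)$ and using
$\sum_{Q\in\cQ_k}\mu_\psi(Q)=1$, we find
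\be\label{bk}
\sum_{j\ge k}b_{kj}\le16\qquad\text{for every }k .
\ee

Now average Eq.~(\ref{cover}) over the states $\psi$ at overlap $t$, and
integrate over $\phi\in G$. Since $G_Q\subset\{A_0f_{Q,j}=0\}$, the
Cauchy-Schwarz inequality and Lemma~2 yield
\be
\begin{split}
\frac{|G|}2\,2^{-j}
&\le\sum_{k=0}^j2^{-k}\sum_{Q\in\cQ_k}\int_{G_Q}A_tf_{Q,j}\,d\phi\\
&\le\sum_{k=0}^j2^{-k}\big[2^{k(N-2)}a_k\big]^{1/2}
\big[C_N2^{-j(N-2)}2^{k-j}b_{kj}\big]^{1/2}.
\end{split}
\ee
With $c=|G|/(2\sqrt{C_N})>0$ and $N\ge3$, this becomes
\be
c\le\sum_{k=0}^j2^{-(j-k)(N-3)/2}\sqrt{a_kb_{kj}}
\le\sum_{k=0}^j\sqrt{a_kb_{kj}} .
\ee
Sum over $j=1,\dots,J$. By Eq.~(\ref{bk}) and the Cauchy-Schwarz inequality
in $j$,
\be\label{last}
cJ\le4\sqrt J\sum_{k=0}^J\sqrt{a_k}.
\ee
For any fixed $k_0\ge1$, the last sum is at most
$\sum_{k<k_0}\sqrt{a_k}+(J\sum_{k\ge k_0}a_k)^{1/2}$. Dividing
Eq.~(\ref{last}) by $J$ and letting $J\to\infty$, we obtain
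$c^2\le16\sum_{k\ge k_0}a_k$ for every $k_0$. This contradicts
Eq.~(\ref{ak}). $\square$

Proof of (b) by contradiction: We use the following facts about definable
sets (Ref.~\cite{dries}, Chapters~3, 4 and~7). They admit finite
decompositions into $C^1$ cells, and the non-empty fibers of a cell over its
initial coordinates are again $C^1$ cells. The union of a definable
$M$-parameter family of sets of dimension at most $r$ has dimension at most
$M+r$. Taking the closure does not increase the dimension.

Suppose that $M\le2N-4=n-2$. We work in the chart~(\ref{chart}) and write
$S_x\subset\mathbb R^n$ for the closed set corresponding to $\cS(x)$. For
each value of the discrete index, decompose $\{(x,z):z\in S_x\}$ into $C^1$
cells, with the coordinates $x$ placed first. Their fibers divide each $S_x$
into finitely many $C^1$ submanifolds, which we call strata.

For a stratum of dimension $r<n$, the pairs $(z,v)$ with $z$ in the stratum
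and $v$ a unit normal at $z$ form a definable set of dimension
$r+(n-r-1)=n-1$. An open stratum has no such pairs. Let ${\cal N}$ be the set
of all $(z,e^{i\theta}v)$ obtained in this way, as $x$, the stratum and the
phase $\theta$ vary. Then
$$
\dim{\cal N}\le M+(n-1)+1\le2n-2 .
$$
The ambient space $\mathbb R^n\times S^{n-1}$ has dimension $2n-1$, so it
contains a point $(z_0,v_0)$ outside the closure of ${\cal N}$.

Apply Lemma~4 to $\psi\propto|z_0\rangle$. The hyperplanes that it provides
are dense. We can therefore find a complex affine function
$$
\ell(z)=v^\dagger(z-z_0)+\delta,\qquad|v|=1,
$$
with $(v,\delta)$ arbitrarily close to $(v_0,0)$, and an ontic state $x$,
such that $z_0\in S_x$ and $\ell$ has no zero on $S_x$.

In the spirit of Ekeland's variational principle~\cite{ekeland}, let $z_1$
minimize the penalized function
$$
F(z)=|\ell(z)|+|z-z_0|^2
$$
on $S_x$. From $F(z_1)\le F(z_0)$ we get $|z_1-z_0|\le|\delta|^{1/2}$. Since
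$\ell(z_1)\ne0$, $F$ is differentiable at $z_1$, with gradient
$$
u=e^{i\theta}v+2(z_1-z_0),\qquad\theta=\arg\ell(z_1).
$$
For small $\delta$ this vector is non-zero, and by minimality it is normal to
the stratum through $z_1$. Hence $(z_1,e^{-i\theta}u/|u|)\in{\cal N}$. This
point tends to $(z_0,v_0)$ as $(v,\delta)\to(v_0,0)$, which is a
contradiction. $\square$

\subsection{Markov dynamics and the last variable}
\label{markov}

A Markov dynamics assigns to each $U\in SU(N)$ a transition kernel
$K_U(x,dx')$, Borel in $(U,x)$. Write $K_Uf(x)=\int K_U(x,dx')f(x')$.
Starting from $x$, the probability of the event $\phi$ after the gates
$U_1,\dots,U_r$ is
\be\label{future}
K_{U_1}\cdots K_{U_r}\xi_\phi(x).
\ee

The Markov property by itself does not raise the minimum~(\ref{main}) for any
$\alpha\le2$. In the models of the Appendix, every atom of $\mu_\psi$ is the
center of a small cube on which all responses are constant. Choose a Borel
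injection of $\cP$ into each such cube, for instance by interleaving digits
as in Ref.~\cite{letter}, and move the atom to the image of $\psi$. The ontic
state then determines $\psi$, and $K_U$ can simply prepare $\mu_{U\psi}$.

A condition on the kernels is therefore needed to reach $2N-2$. It is enough
that a round off error in $x$ is never amplified without bound. Neither
invertibility nor exact agreement with the Born rule is required.

{\bf Theorem 2}: Let $\Lambda$ be a compact metric space, and suppose that
the functions~(\ref{future}), for all $r\ge0$, all gates and all $\phi$, have
a common Lipschitz constant. Suppose also that, for one state $\psi$ and some
$\eta<1/2$, their averages over $\mu_\psi$ differ from
$|\langle\phi|U_r\cdots U_1|\psi\rangle|^2$ by at most $\eta$. Then the
Hausdorff dimension of $\Lambda$ is at least $2N-2$.

Proof: With independent Haar-distributed gates, define
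$H_r:\Lambda\to L^2(\cP)$ by
$$
H_r(x)(\phi)=\mathbb E\big[K_{U_1}\cdots K_{U_r}\xi_{U_r\cdots U_1\phi}(x)\big].
$$
These maps are uniformly bounded and uniformly Lipschitz, and
$H_{r+1}(x)=\int dU\int K_U(x,dx')\,H_r(x')\circ U$. By a diagonal argument
on a countable dense subset of $\Lambda$, a subsequence of the means
$(H_0+\dots+H_{r-1})/r$ converges weakly at every $x$. The limit $H$ is
Lipschitz, and dominated convergence gives
\be\label{fixed}
H(x)=\int dU\int K_U(x,dx')\,H(x')\circ U .
\ee
The error bound passes to weak limits, so $\int H\,d\mu_\psi$ is within
$\eta$ of $|\langle\phi|\psi\rangle|^2$ for almost every $\phi$. Since
$\eta<1/2$, it is not constant. We may thus subtract from each $H(x)$ its
mean over $\cP$ and obtain a non-zero Lipschitz map, again called $H$, that
satisfies Eq.~(\ref{fixed}).

Choose $x$ such that $h=H(x)$ has maximal norm. Equation~(\ref{fixed})
expresses $h$ as an average of vectors of norm at most $\|h\|$. In a Hilbert
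space, almost all of them must equal $h$. The compact set $H(\Lambda)$
therefore contains $h\circ U^{-1}$ for almost every $U$, and hence for every
$U$.

This orbit is homeomorphic to $SU(N)/\Gamma$, where $\Gamma$ is the closed
subgroup fixing $h$. A Lie subgroup of $SU(N)$ of dimension larger than
$(N-1)^2$ acts transitively on $\cP$ (Ref.~\cite{source}, Lemma~4). Since $h$
is not constant, $\Gamma$ is not transitive, and the orbit is a manifold of
dimension at least $N^2-1-(N-1)^2=2N-2$. Hausdorff dimension is at least
topological dimension~\cite{hw}, and the Lipschitz map $H$ cannot increase
it. $\square$

The model $\Lambda=\cP$ with Schr\"odinger evolution attains this bound. The
threshold $1/2$ is also optimal, since the constant response $1/2$ reaches it
with a single ontic state. The stability hypothesis is an alternative to the
hypotheses of Ref.~\cite{source}; we do not claim that it follows from them.

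\section{Conclusions}

We have found the minimal dimension of exact hidden variable models with
smooth or tame responses, with no assumption on the dynamics or on the form
of the preparations. Shrinking is possible for every $N$, but for $C^2$
responses on a compact space, and for tame responses, it amounts to a single
variable. Thus $q$ qubits need $2^{q+1}-3$ continuous variables. Lipschitz
responses lower this number to $2^q-1$, and the growth remains exponential
for every fixed H\"older exponent. In the setting of bounded variables and
smooth responses, the exponential dimension found in Ref.~\cite{source} is
already forced by one preparation followed by one measurement.

Theorem~1 needs both exactness and a condition on the responses. A finite net
of quantum states reproduces the Born rule to any fixed additive error, and
countable exact models exist~\cite{castellano}. It also assumes, through
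Eq.~(\ref{born}), that the preparation is independent of the later
measurement, so retrocausal theories lie outside its scope.

\appendix

\section{Deriving the economical models with H\"older responses}

Let $0<\alpha\le2$, put $d=2N-4$, and let $M$ be an integer with
$2M/\alpha>d$. We construct the data of Lemma~1 on $\Lambda_0=[0,1]^M$, with
$g_\phi\in\Lip(\alpha)$. This proves that the bound in Theorem~1(a) is
attained.

As in Ref.~\cite{castellano}, the probability is written as a telescoping
series over resolutions. The splitting~(\ref{split}) removes one coordinate
from the grid. A second coordinate is removed by repeated folding, an idea
borrowed from the polyhedral approximation of the second-order cone by
Ben-Tal and Nemirovski~\cite{btn}.

Fix an integer $K\ge3$. Constants denoted by $C$ may depend on $N$, $M$,
$\alpha$ and $K$, but not on $j$, $\rho$ or $\phi$. By a {\it family} we mean
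a finite indexed set of non-negative Borel functions whose sum is one.

{\bf Lemma 5}: For each level $j\ge1$ there are $2^j$ families of functions
$w(y,s)$ on $[0,1]^d\times[0,1]$, each with at most $CK^{dj}$ members, with
the following property. Let $a(y)$ be affine, with partial derivatives
bounded by $1$ in modulus, and let $s-a(y)$ vanish somewhere on the cube.
Then
\be\label{fold}
[s-a(y)]^2=\sum_wh_w(a)\,w(y,s),
\ee
where the sum runs over the members of all families, and
$0\le h_w(a)\le CK^{-2j}$ at level $j$.

Proof: Put $L_j=K^{-j}$. For $c\in\{0,1\}$, define the fold
$$
F_{j,c}(u)={\rm dist}\big(u,\;cL_j/2+2L_j\mathbb Z\big).
$$
It has values in $[0,L_j]$, slopes $\pm1$, and kinks at
$cL_j/2+L_j\mathbb Z$. For a binary word $\omega=c_1\dots c_j$, let
$T_\omega=F_{j,c_j}\circ\dots\circ F_{1,c_1}$, and let $\omega'$ be the word
without its last letter. The empty word gives the identity map. At level $j$,
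partition $[0,1]^d$ into cubic cells of side $L_j/(2d+1)$. These partitions
are nested.

Given $a$, we attach to each cell $Q$ of level $j$ a word $\omega(Q)$ of
length $j$. It extends the word of the parent cell, and it is chosen so that
$T_{\omega(Q)}\circ a$ is affine on the closure of $Q$, with partial
derivatives bounded by $1$. This is possible by induction. The range of
$T_{\omega'}\circ a$ on the closure of $Q$ is an interval shorter than
$L_j/2$, so one of the two folds of level $j$ has no kink in it. We take the
first such fold.

For $y\in Q$ and $\omega=\omega(Q)$, put
$$
r_j(y,s)=[T_\omega(s)-T_\omega(a(y))]^2,\qquad r_0(y,s)=[s-a(y)]^2 .
$$
Then $r_0\le(d+1)^2$, and $r_j\le L_j^2$ for $j\ge1$. Thus
$r_0=\sum_{j\ge1}(r_{j-1}-r_j)$. With $u=T_{\omega'}(s)\in[0,L_{j-1}]$,
$v=T_{\omega'}(a(y))$ and $F=F_{j,c_j}$, each term has the form
\be\label{diff}
r_{j-1}-r_j=(u-v)^2-[F(u)-F(v)]^2 .
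\ee
Since $F$ is $1$-Lipschitz, the right-hand side lies between $0$ and
$CK^{-2j}$ for all $u\in[0,L_{j-1}]$ and all $y$ in the closure of $Q$.

Divide $[0,L_{j-1}]$ by the $2K+1$ multiples of $L_j/2$ that it contains,
which we call nodes. Between consecutive nodes the terms $u^2$ and $v^2$
cancel in Eq.~(\ref{diff}). The expression is then affine in $u$ for fixed
$y$, and affine in $y$ for fixed $u$. It therefore equals the multilinear
interpolation of its values at the nodes and at the vertices of $Q$.

The family belonging to a word $\omega$ has one member for each choice of a
cell $Q$ of level $j$, a vertex of $Q$ and a node. This member is the product
of the indicator of $Q$, the multilinear interpolation weight of the vertex,
and the piecewise linear hat function of the node evaluated at
$T_{\omega'}(s)$. These functions do not depend on $a$, they sum to one, and
there are $(2K+1)2^d(2d+1)^dK^{dj}$ of them. We take $h_w(a)$ to be the value
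of Eq.~(\ref{diff}) at the vertex and node if $\omega=\omega(Q)$, and zero
otherwise. $\square$

We apply the lemma to Eq.~(\ref{split}). After rescaling $D$ to a unit cube,
$R_\phi$ is an affine function of $d+1$ variables with slopes at most
$2\rho$. Let $m=\min|R_\phi|$. Put $\tilde R=R_\phi$ if $m=0$, and
$\tilde R=|R_\phi|-m$ otherwise. In both cases $\tilde R$ is affine, it has a
zero on the cube, and
$$
R_\phi^2=m^2+2m\tilde R+\tilde R^2 .
$$
The middle term is non-negative, affine and $O(\rho)$. We expand it in the
multilinear weights of the vertices of the cube, regarded as a family of
level $0$. Unless $\tilde R$ vanishes identically, it has the form
$b[s-a(y)]$ with $|b|\le2\rho$ and $a$ as in Lemma~5, where $s$ now denotes a
coordinate whose slope has the largest modulus. We include the families of
Lemma~5 for each of the $d+1$ possible choices of this coordinate, and we
treat $I_\phi$ in the same way. The result is
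\be\label{series}
|\langle\phi|z\rangle|^2=c_\phi+\sum_wh_w(\phi)\,w(z),\qquad
c_\phi\ge0,\quad0\le h_w(\phi)\le C\rho K^{-2j}.
\ee
Here and below $j$ is the level of $w$. Level $j$ has at most $C2^j$
families, each with at most $CK^{dj}$ members.

It remains to place these terms in $[0,1]^M$. Let $\delta_j$ be the largest
integer power of $2$ not exceeding $\gamma(4/K^2)^{j/\alpha}$, and assign to
each $w$ of level $j$ a cube of side $\delta_j$. The total volume is at most
$$
C\gamma^M\sum_{j\ge0}\Big[2K^d\,(4/K^2)^{M/\alpha}\Big]^j .
$$
Since $2M/\alpha>d$, the series converges for large $K$. We fix such a $K$
and then choose $\gamma>0$ so that the total volume is less than one. The
cubes can now be placed as dyadic subcubes of $[0,1]^M$ with disjoint
interiors, in order of decreasing size. Indeed, at each step the unoccupied
region is a non-empty union of dyadic cubes of the current size. Let $x_w$ be
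their centers.

Give each family of level $j$ the probability $\kappa4^{-j}$, where $\kappa$
is the normalizing constant. Let $\chi$ be a smooth function with
$0\le\chi\le1$, equal to one near the origin and supported in
$[-1/4,1/4]^M$. Define
\be
\begin{split}
\sigma_z(\{x_w\})&=\kappa4^{-j}\,w(z),\\
g_\phi(x)&=c_\phi+\sum_w\frac{4^j}{\kappa}\,h_w(\phi)\,
\chi\Big(\frac{x-x_w}{\delta_j}\Big).
\end{split}
\ee
Each $\sigma_z$ is a probability measure, $g_\phi\ge0$, and
Eq.~(\ref{series}) gives $\int g_\phi\,d\sigma_z=|\langle\phi|z\rangle|^2$.

The bump of width $\delta_j$ has height at most $C\rho\,\delta_j^\alpha$.
Writing $\alpha=k+\beta$ as in Sec.~\ref{frame}, its derivatives of order $k$
are $O(\rho\,\delta_j^\beta)$ and have $\beta$-H\"older constant $O(\rho)$.
The supports are disjoint, so the series converges in $C^k$, and at most two
bumps contribute to the difference between any two points. Hence
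$g_\phi\in\Lip(\alpha)$. Its oscillation is $O(\rho)$ uniformly in $\phi$, so
Lemma~1 applies for small $\rho$. Division by the function
$W\in\Lip(\alpha)$, which is at least $6/7$, preserves $\Lip(\alpha)$. We
obtain a complete model with Property~1 and $M=\lfloor\alpha(N-2)\rfloor+1$.
All its responses are constant near each $x_w$, as used in
Sec.~\ref{markov}.

\begin{thebibliography}{99}
\bibitem{hardy} L. Hardy, Stud. Hist. Phil. Mod. Phys. {\bf 35}, 267 (2004).
\bibitem{monti08} A. Montina, Phys. Rev. A {\bf 77}, 022104 (2008).
\bibitem{source} A. Montina, ``State space dimensionality in short memory
hidden variable theories'', arXiv:1008.4415.
\bibitem{letter} A. Montina, ``Compressing the hidden variable space of a
qubit'', arXiv:1002.3139.
\bibitem{gois} C. de Gois, T. S. R. Santos, and C. Vieira, ``Quantum
communication and Bell nonlocality require infinite classical communication
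to simulate'', arXiv:2609.04182.
\bibitem{castellano} R. Castellano, P. Sekatski, and N. Brunner, ``The cost
of classically simulating quantum communication is as high as it could be'',
arXiv:2610.19060.
\bibitem{dries} L. van den Dries, {\it Tame Topology and O-minimal
Structures} (Cambridge University Press, Cambridge, 1998).
\bibitem{miller} L. van den Dries and C. Miller, Duke Math. J. {\bf 84}, 497
(1996).
\bibitem{kochen} S. Kochen and E. P. Specker, J. Math. Mech. {\bf 17}, 59
(1967).
\bibitem{bb} E. G. Beltrametti and S. Bugajski, J. Phys. A {\bf 28}, 3329
(1995).
\bibitem{helgason} S. Helgason, {\it Groups and Geometric Analysis}
(Academic Press, Orlando, 1984).
\bibitem{szego} G. Szeg\H{o}, {\it Orthogonal Polynomials}, 4th ed.
(American Mathematical Society, Providence, 1975).
\bibitem{gt} D. Gilbarg and N. S. Trudinger, {\it Elliptic Partial
Differential Equations of Second Order}, 2nd ed. (Springer, Berlin, 1983).
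\bibitem{fp} C. Fefferman and D. H. Phong, Proc. Natl. Acad. Sci. USA
{\bf 75}, 4673 (1978).
\bibitem{ekeland} I. Ekeland, J. Math. Anal. Appl. {\bf 47}, 324 (1974).
\bibitem{hw} W. Hurewicz and H. Wallman, {\it Dimension Theory} (Princeton
University Press, Princeton, 1941), Chap.~VII.
\bibitem{btn} A. Ben-Tal and A. Nemirovski, Math. Oper. Res. {\bf 26}, 193
(2001).
\end{thebibliography}

\end{document}
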